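\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathptmx}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathscr O}
\newcommand{\XX}{\mathscr X}
\newcommand{\LL}{\mathscr L}
\newcommand{\MM}{\mathscr M}
\newcommand{\HH}{\mathscr H}
\newcommand{\bL}{\overline L}
\newcommand{\bM}{\overline M}
\newcommand{\bF}{\overline F}
\newcommand{\hc}{\widehat c}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title{Determinants and equidistribution on Berkovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

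\begin{document}

\begin{abstract}
The equidistribution theorems for points of small height due to
Szpiro--Ullmo--Zhang, Chambert-Loir and Yuan are usually deduced from the
arithmetic Hilbert--Samuel theorem. We give a short proof that uses neither
this theorem nor the arithmetic Siu inequality. It rests on the product formula
for a Vandermonde determinant and on one local inequality, which comes from a
dimension count at finite places and from the submean inequality at infinite
ones. We first treat semipositive metrics, in any dimension and at every place,
and then integrable metrics on curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a number field and $X$ is an integral projective $F$-scheme
of dimension $d\geq1$. For a place $v$ of $F$, let $\C_v$ be the completion of
an algebraic closure of $F_v$, and fix an embedding of $\bF$ in $\C_v$. We
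write $X_v$ for the complex space $X(\C_v)$ if $v$ is infinite, and for the
Berkovich space of $X\otimes F_v$ if $v$ is finite. A point $x\in X(\bF)$
defines a probability measure $\mu_x$ on each $X_v$, the image of the uniform
measure on its $\Gal(\bF/F)$-orbit. A sequence in $X(\bF)$ is \emph{generic} if
each proper closed subset of $X$ contains only finitely many of its terms.

Let $L$ be an ample line bundle on $X$, of degree $V=c_1(L)^d$, with an
integrable adelic metric. It defines a height $h_{\bL}$ on $X(\bF)$, a height
\[ h_{\bL}(X)=\frac{(\hc_1(\bL)^{d+1}|X)}{(d+1)V}, \]
and a measure $c_1(\bL)^d$ of total mass $V$ on each $X_v$. The question is the
following. \emph{Given a generic sequence $(x_n)$ such that $h_{\bL}(x_n)$
tends to $h_{\bL}(X)$, do the measures $\mu_{x_n}$ tend to $c_1(\bL)^d/V$?}

For a semipositive adelic metric, Chambert-Loir \cite[Th.~3.1]{CL} showed that
they do at every place where the metric is ample, the archimedean case being
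due to Szpiro, Ullmo and Zhang \cite{SUZ}. He also showed that no positivity is
needed on curves \cite[Th.~4.2]{CL}. Yuan \cite{Yuan} later removed the
ampleness condition at $v$ from the first result. We give a new proof of these
statements, the first one in Yuan's generality; see Theorems~\ref{thm.main}
and~\ref{thm.curves}.

The usual proofs have two stages. The first is the inequality
$\liminf h_{\bL}(x_n)\geq h_{\bL}(X)$ of Zhang \cite{Z95a,Z95b}, or of
Autissier \cite{Aut} on curves. It comes from Minkowski's theorem and the
arithmetic Hilbert--Samuel theorem (\cite{GS,AB}; see also \cite{Ni}). The
second stage is a variation of the metric, which in general destroys
positivity. This is handled in \cite{CL} by a study of blow-ups and tubes, in
\cite{Yuan} by an arithmetic Siu inequality, and in \cite{BB,BGJKM,BGM} by
differentiability theorems for volumes.

Here one estimate serves for both stages. We attach to $\bL$ a number $D(\bL)$
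that measures the size of the Vandermonde determinants of the powers of $L$.
The product formula gives $\liminf h_{\bL}(x_n)\geq D(\bL)$. The estimate,
Lemma~\ref{lem.local}, bounds the decrease of $D$ when the norm is increased at
one place. It expresses the fact that points at which the determinant is large
cannot be denser than the curvature allows. Applied in many small steps,
starting from the pull-back of the Weil metric on $\PP^d$, it gives
$D(\bL)\geq h_{\bL}(X)$. Applied once more, it gives equidistribution.

Only upper bounds are needed, for a dimension and for a Bergman function, and
these are elementary. In particular, the proof of Theorem~\ref{thm.main} needs
no geometry of numbers, no $L^2$ existence theorem or Bergman kernel expansion,
and no plurisubharmonic envelope. Besides the formal properties recalled in
\S\ref{sec.prelim} and textbook facts on ample line bundles over a field, it
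uses the reduced fibre theorem and, if $X$ is singular, resolution of
singularities.

\medskip

Several ingredients are borrowed. The variation of the metric is the idea of
\cite{SUZ}, and the use of an auxiliary positive bundle to compensate for it is
Yuan's. Applying the product formula to Vandermonde determinants goes back to
the work of Bilu \cite{Bilu} and Baker--Rumely \cite{BR}. Looper \cite{Loo}
does so for dynamical systems in any dimension, and bounds the determinant by
means of a special basis, as we do for the Weil metric. The number $D(\bL)$ is
a variant of the logarithm of the sectional capacity \cite{RLV,BB}. The bound
on the Bergman function is Berman's \cite{Ber}, and the determinantal
identities that accompany it are standard in the study of Fekete points
\cite{BB,BBW}. Lev and Ortega-Cerd\`a \cite{LO} study Fekete points by density
estimates, and Boucksom and Eriksson \cite{BE} apply the reduced fibre theorem
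to non-archimedean transfinite diameters. The reduction of a Hilbert--Samuel
statement to a single metric appears, for instance, in \cite{BF}. The
contribution of this note is the observation that the one-sided
Lemma~\ref{lem.local} suffices for the whole argument, together with its direct
proof.

\section{Measures and heights}\label{sec.prelim}

This section recalls definitions and formal properties from
\cite{Z95b,Gub98,CL}. The absolute value of $\C_v$ extends the usual one on
$\Q$, and $n_v=[F_v:\Q_v]/[F:\Q]$. Tensor products are written additively, and
auxiliary line bundles may have rational coefficients. At a real place, metrics
and functions are taken invariant under complex conjugation. This loses
nothing, since the measures to be compared are invariant.

\subsection{Metrics}
Fix a place $v$. A metric on a line bundle over $X\otimes F_v$ will be called
\emph{elementary} in the following cases.
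\begin{itemize}
\item The place $v$ is finite and the metric is algebraic, that is, defined by
a $\Q$-line bundle on a flat projective model. It is then semipositive if this
bundle is nef on the special fibre.
\item The place $v$ is infinite and the metric is smooth. It is then
semipositive if its curvature is. (For singular $X$, both conditions are
understood after pull-back to complex manifolds.)
\end{itemize}
In general, a \emph{semipositive} metric is a uniform limit of elementary
semipositive ones, and an \emph{integrable} metrized bundle is a difference of
two semipositive ones. If $f$ is a continuous function on $X_v$, we write
$\bL(f)$ for $\bL$ with its norm at $v$ multiplied by $e^{-f}$, and $\OO(f)$
when $\bL$ is trivial.

We call $f$ a \emph{test function} if $v$ is finite and $\OO(f)$ is algebraic,
or if $v$ is infinite and $f$ extends smoothly to an ambient projective space.
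Test functions are dense in $\mathscr C^0(X_v)$ by the Stone--Weierstrass
theorem (see \cite[Th.~7.12]{Gub98} and \cite[Prop.~10.5]{Gub03} for finite
$v$). For a test function $f$, there is a bundle $\bM$ such that $\bM$ and
$\bM(-f)$ are both semipositive. Indeed, one can take a sufficiently ample
bundle on a model, or a large multiple of the Fubini--Study bundle.

\subsection{Measures}
For elementary metrics, the measure $c_1(\bL_1)\cdots c_1(\bL_d)$ is the
product of the curvature forms if $v$ is infinite. If $v$ is finite, it is
characterized by
\begin{equation}\label{eq.measure}
 \int f\,c_1(\bL_1)\cdots c_1(\bL_d)
 =(\LL_1\cdots\LL_d\cdot E)\,\log\abs\varpi^{-1}.
\end{equation}
Here $\varpi$ is a uniformizer, $\LL_i$ defines the metric of $\bL_i$ on some
model, and $E$ is the vertical $\Q$-Cartier divisor on this model that defines
the test function $f$. The right-hand side is unchanged when one passes to a
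dominating model or to a finite extension of $F_v$.

These measures are multilinear, and positive for semipositive metrics. The
integral $\int f\,c_1(\OO(g))c_1(\bL_2)\cdots c_1(\bL_d)$ is symmetric in $f$
and $g$. So, for a fixed test function $f$, the integral
$\int f\,c_1(\bL_1)\cdots c_1(\bL_d)$ is a Lipschitz function of the elementary
semipositive metrics. The measures therefore extend to all semipositive
metrics, continuously for the weak topology, and then to integrable metrics by
linearity.

\subsection{Heights}
An \emph{adelic metric} on $L$ is a family of continuous metrics, one for each
place, almost all of which come from a single model over an open subset of
$\Spec\mathfrak o_F$. Two adelic metrics on $L$ agree at almost all places. An
adelic metric is semipositive, or integrable, if it is so at each place. If $s$
is a rational section of $L$ that is regular and nonzero at $x\in X(\bF)$, then
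\[ h_{\bL}(x)=-\sum_v n_v\int_{X_v}\log\norm s\,d\mu_x . \]
In particular, $h_{\bL(f)}(x)=h_{\bL}(x)+n_v\,\mu_x(f)$ for $f$ continuous on
$X_v$.

We divide Zhang's intersection numbers by $[F:\Q]$. They are symmetric and
multilinear, satisfy the projection formula, and are continuous under uniform
limits of semipositive metrics at finitely many places. If $\OO(f)$ is
integrable, its product with $\bL_1,\dots,\bL_d$ is
$n_v\int f\,c_1(\bL_1)\cdots c_1(\bL_d)$. Expanding a $(d+1)$-st power, we get
\begin{equation}\label{eq.variation}
 h_{\bL(f)}(X)-h_{\bL}(X)
 =\frac{n_v}V\int_0^1\Big(\int_{X_v}f\,c_1(\bL(tf))^d\Big)\,dt ,
\end{equation}
where the inner integral is a polynomial in $t$.

\section{Equidistribution: the case of a semipositive metric}\label{sec.main}

\begin{theo}\label{thm.main}
Suppose that the ample line bundle $L$ carries a semipositive adelic metric.
Let $(x_n)$ be a generic sequence in $X(\bF)$ with
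$h_{\bL}(x_n)\to h_{\bL}(X)$. Then, for every place $v$, the measures
$\mu_{x_n}$ converge weakly on $X_v$ to $c_1(\bL)^d/V$.
\end{theo}

Suppose that $v$ is finite and that the metric comes from an ample bundle $\LL$
on a normal model. By \eqref{eq.measure}, the limit is then
$V^{-1}\sum_Y m_Y(\LL^d\cdot Y)\,\delta_{\xi_Y}$, where $Y$ runs over the
components of the special fibre, $m_Y$ is the multiplicity of $Y$, and $\xi_Y$
is the point of $X_v$ that reduces to its generic point. This is the case
treated in \cite[Th.~3.1]{CL}.

Replacing $\bL$ by a multiple, we assume from now on that $L$ is very ample.
The integer $m$ will tend to infinity \emph{through the factorials}, so that it
eventually clears any given denominator. Let $s_1,\dots,s_N$ be a basis of
$H^0(X,mL)$; thus $N\sim Vm^d/d!$. The determinant
\[ \det(P)=\det\big(s_i(y_j)\big)_{i,j},\qquad P=(y_1,\dots,y_N), \]
is a section of $(mL)^{\boxtimes N}$ on $X^N$. We will use the following fact
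from linear algebra: if the $s_i$ are linearly independent sections on a
reduced scheme over an algebraically closed field, then any Zariski dense set
of points contains $y_1,\dots,y_N$ with $\det(P)\neq0$. Indeed, the evaluations
at the points of the set span the dual of the space spanned by the $s_i$.

For an arbitrary adelic metric on $L$, put
\[ S_v(\bL)=\sup_{P\in X(\C_v)^N}\norm{\det(P)}_v,\qquad
   D_m(\bL)=-\frac1{mN}\sum_v n_v\log S_v(\bL),\qquad
   D(\bL)=\liminf_m D_m(\bL). \]
For almost all $v$, the $s_i$ are integral and a fixed nonzero algebraic value
of $\det$ has norm $1$, so that $S_v(\bL)=1$. By the product formula, $D_m$
does not depend on the basis. The number $D(\bL(f))$ is nondecreasing in $f$,
and it increases by $n_vc$ when a constant $c$ is added to $f$. Hence $D$ is
continuous for uniform convergence of the metric at $v$.

The theorem will follow from three lemmas about $D$.

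\begin{lemm}\label{lem.product}
For any adelic metric on $L$ and any generic sequence $(x_n)$, one has
$\liminf h_{\bL}(x_n)\geq D(\bL)$.
\end{lemm}

\begin{proof}
Let $c>\liminf h_{\bL}(x_n)$. The set of points of height less than $c$ is
Galois-stable and contains $x_n$ for infinitely many $n$, so it is Zariski
dense in $X_{\bF}$. Choose $y_1,\dots,y_N$ in this set with $\det(P)\neq0$.
Computing the height of $P\in X^N(\bF)$ with the section $\det$ gives
\[ mNc>m\sum_jh_{\bL}(y_j)
   =-\sum_vn_v\int\log\norm{\det}_v\,d\mu_P\geq mN\,D_m(\bL).\qedhere \]
\end{proof}

\begin{lemm}\label{lem.local}
Let $L$ carry any adelic metric, and let $v$ be a place. Let $\bM$ be a
metrized $\Q$-line bundle on $X\otimes F_v$ such that $\bM$ and $\bL+\bM$ are
semipositive. Then, for every continuous function $f\geq0$ on $X_v$,
\[ D(\bL(f))\leq D(\bL)+\frac{n_v}V\int_{X_v}f\,c_1(\bL+\bM)^d . \]
\end{lemm}

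\begin{proof}
Both sides are continuous in $f$ and in the semipositive metrics of $\bM$ and
$\bL+\bM$. We may thus assume that these metrics are elementary and that $f$ is
a test function. It suffices to prove that
\begin{equation}\label{eq.local}
 \limsup_m\frac1{mN}\log\frac{S_v(\bL)}{S_v(\bL(f))}
 \leq\frac1V\int f\,c_1(\bL+\bM)^d .
\end{equation}
The ratio on the left can be computed with any basis of $H^0(X,mL)\otimes\C_v$.
Note that replacing $\bL$ by $\bL(f)$ multiplies $\norm{\det(P)}$ by
$e^{-m\sum f(y_j)}$. Fix a rational number $\eps>0$.

\smallskip
\emph{a) Finite places.}
Choose a flat projective model $\XX$ on which $\bL$, $\bM$ and $f$ are defined
by $\LL$, $\MM$ and $E$. By the reduced fibre theorem
\cite[Th.~$2.1'$]{BLR}, there are a finite extension $K$ of $F_v$, with ring of
integers $K^\circ$, and a finite morphism $\XX'\to\XX\otimes K^\circ$ which is
an isomorphism on generic fibres, such that $\XX'$ is flat with geometrically
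reduced special fibre $\mathsf X$. We replace $\XX$ by $\XX'$, and enlarge $K$
so that the components $Y$ of $\mathsf X$ are geometrically irreducible. Let
$\varpi$ be a uniformizer of $K$.

The smooth locus $\mathsf U$ of $\mathsf X$ is dense. Near $\mathsf U\cap Y$,
the divisor $E$ is a multiple of $\operatorname{div}(\varpi)$. Hence $f$ takes
a constant value $f_Y\geq0$ on the points that reduce into $\mathsf U\cap Y$,
and \eqref{eq.measure} reads
\[ \int f\,c_1(\bL+\bM)^d=\sum_Yf_Y\,\big((\LL+\MM)^d\cdot Y\big). \]

Take for $(s_i)$ a $K^\circ$-basis of $H^0(\XX,m\LL)$, so that
$S_v(\bL)\leq1$. Since $H^0(\XX,m\LL)/\varpi$ injects into
$H^0(\mathsf X,m\LL)$, the $s_i$ remain linearly independent on $\mathsf X$.
There are therefore geometric points $p_1,\dots,p_N$ of $\mathsf U$ with
$\det(s_i(p_j))\neq0$. By Hensel's lemma, they lift to points
$y_j\in X(\C_v)$, and $\norm{\det(P)}=1$. If $N_Y$ denotes the number of $p_j$
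that lie on $Y$, we obtain
\[ \frac1m\log\frac{S_v(\bL)}{S_v(\bL(f))}\leq\sum_jf(y_j)=\sum_Yf_YN_Y . \]

The evaluations at the $p_j$ are linearly independent, so
$N_Y\leq h^0(Y,m\LL)$. Let $\HH$ be an ample bundle on $\XX$. The sum of a nef
class and an ample class is ample, so $\MM+\eps\HH$ and $\LL+\MM+\eps\HH$ are
ample on $Y$. For large $m$, multiplication by a nonzero section of
$m(\MM+\eps\HH)$ on $Y$ gives
\[ N_Y\leq h^0\big(Y,m(\LL+\MM+\eps\HH)\big)
   \sim\frac NV\,\big((\LL+\MM+\eps\HH)^d\cdot Y\big). \]
Letting $m\to\infty$ and then $\eps\to0$, we get \eqref{eq.local}.

\smallskip
\emph{b) Infinite places.}
Pull everything back to a projective resolution of singularities $Z\to X_v$.
This does not change \eqref{eq.local}. Let $\omega_0$ be a K\"ahler form on $Z$
and put $\omega=c_1(\bL+\bM)+\eps\omega_0$. Then $\omega>0$ and
$\omega\geq c_1(\bL)$. Take for $(s_i)$ an orthonormal basis of
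$H^0(X,mL)\otimes\C$ for the hermitian norm
$\norm s_2^2=\int_Z\norm s^2\omega^d$, and let
\[ B(y)=\sum_i\norm{s_i(y)}^2=\sup_{s\neq0}\frac{\norm{s(y)}^2}{\norm s_2^2}. \]
We claim that, uniformly on $Z$,
\begin{equation}\label{eq.bergman}
 B\leq(1+o(1))\,m^d/d!=(1+o(1))\,N/V .
\end{equation}

Choose coordinates $z$ centred at $y$ in which
$\omega=\frac i{2\pi}\sum dz_k\wedge d\bar z_k$ at $y$. Choose a local frame
$\sigma$ of $L$, with $\norm\sigma^2=e^{-\varphi}$, such that $\varphi$ is a
hermitian form in $z$ up to $O(\abs z^3)$. Since
$\frac i{2\pi}\partial\bar\partial\varphi=c_1(\bL)\leq\omega$, we have
$\varphi\leq\abs z^2+O(\abs z^3)$. By compactness, the constants can be taken
independent of $y$. Let $r=m^{-2/5}$, so that $mr^3\to0$ and $mr^2\to\infty$,
and let $\lambda$ be the Lebesgue measure. For $s=g\sigma^m$, the submean
inequality for $\abs g^2$ on spheres gives
\[ \norm s_2^2\geq(1-o(1))\frac{d!}{\pi^d}
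      \int_{\abs z<r}\abs g^2e^{-m\abs z^2}d\lambda
   \geq(1-o(1))\frac{d!}{m^d}\,\abs{g(0)}^2 . \]
This proves \eqref{eq.bergman}.

Give $Z^N$ the product of the measures $\omega^d$. Expanding the determinant
and using orthonormality, one sees that $\norm{\det}^2/N!$ is a probability
density on $Z^N$, each of whose $N$ marginals has density $B/N$. Jensen's
inequality then gives, with $W=\int_Z\omega^d$,
\[ W^NS_v(\bL(f))^2\geq\int_{Z^N}\norm{\det}^2e^{-2m\sum f(y_j)}
   \geq N!\,\exp\Big(-2m\int_ZfB\,\omega^d\Big). \]
By Hadamard's inequality, $S_v(\bL)^2\leq(\sup B)^N$. Consequently
\[ \frac1{mN}\log\frac{S_v(\bL)}{S_v(\bL(f))}
   \leq\frac{\log(W\sup B)}{2m}+\frac1N\int_ZfB\,\omega^d . \]
By \eqref{eq.bergman}, and because $f\geq0$, the upper limit of the right-hand
side is at most $V^{-1}\int f\omega^d$. Letting $\eps\to0$ gives
\eqref{eq.local}.
\end{proof}

\begin{lemm}\label{lem.height}
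If the adelic metric is semipositive, then $D(\bL)\geq h_{\bL}(X)$.
\end{lemm}

\begin{proof}
We first check this for one metric. By Noether normalization, there are
sections $T_0,\dots,T_d$ of $L$ that define a finite morphism
$\pi\colon X\to\PP^d$. Let $\bL_0$ be the pull-back of $\OO(1)$ with its Weil
metric, so that $\max_i\norm{T_i}=1$ everywhere, at every place. This is a
semipositive adelic metric. The map that squares the coordinates of $\PP^d$ has
degree $2^d$ and pulls $\OO(1)$ back to $\OO(2)$ isometrically. The arithmetic
self-intersection $a$ of $\OO(1)$ thus satisfies $2^{d+1}a=2^da$. So $a=0$, and
$h_{\bL_0}(X)=0$ by the projection formula.

Since $\pi$ is finite, the $F[T_0,\dots,T_d]$-module
$\bigoplus_{k\geq0}H^0(X,kL)$ has finitely many homogeneous generators $g_j$.
Let $C_v=\max(1,\max_j\sup\norm{g_j}_v)$, which is $1$ for almost all $v$.
Choose the $s_i$ among the products of a $g_j$ by a monomial in the $T_i$. Then
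$\norm{s_i}_v\leq C_v$. Hence $S_v(\bL_0)$ is at most $C_v^N$ for finite $v$,
and at most $(NC_v)^N$ for infinite $v$. It follows that
\[ D_m(\bL_0)\geq-\frac1m\Big(\log N+\sum_vn_v\log C_v\Big), \]
and so $D(\bL_0)\geq0=h_{\bL_0}(X)$.

The metrics of $\bL$ and $\bL_0$ differ at finitely many places, and we can
change them one at a time. It remains to show that the lemma holds for $\bL$ if
it holds for a semipositive $\bL(f)$, where $f$ is a continuous function on one
$X_v$. Adding a constant to $f$ changes $D(\bL(f))$ and $h_{\bL(f)}(X)$ by the
same amount, so we may assume that $f\geq0$. Let $q\geq1$. For $0\leq j<q$, the
metric of $\bL(jf/q)$ is semipositive, as a convex combination of semipositive
metrics. Apply Lemma~\ref{lem.local} to it, with the function $f/q$ and with
$\bM$ trivial. Summing over $j$ gives
\[ h_{\bL(f)}(X)\leq D(\bL(f))\leq D(\bL)
   +\frac{n_v}V\cdot\frac1q\sum_{j=0}^{q-1}\int f\,c_1(\bL(jf/q))^d . \]
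The last term is a Riemann sum for \eqref{eq.variation}. As $q\to\infty$, it
tends to $h_{\bL(f)}(X)-h_{\bL}(X)$, whence $h_{\bL}(X)\leq D(\bL)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $f\geq0$ be a test function on $X_v$, and choose $\bM$ such that $\bM$ and
$\bM'=\bM(-f)$ are semipositive. For rational $t>0$, the bundle
$\bL(-tf)+t\bM=\bL+t\bM'$ is semipositive. We apply in turn
Lemma~\ref{lem.height} to $\bL$, Lemma~\ref{lem.local} to $\bL(-tf)$, $t\bM$
and $tf$, and Lemma~\ref{lem.product} to $\bL(-tf)$:
\begin{align*}
 h_{\bL}(X)\leq D(\bL)
 &\leq D(\bL(-tf))+\frac{tn_v}V\int f\,c_1(\bL+t\bM')^d\\
 &\leq h_{\bL}(X)-tn_v\limsup_n\mu_{x_n}(f)
      +\frac{tn_v}V\int f\,c_1(\bL+t\bM')^d .
\end{align*}
Cancelling $h_{\bL}(X)$, dividing by $tn_v$ and letting $t\to0$, we find
\[ \limsup_n\mu_{x_n}(f)\leq\frac1V\int f\,c_1(\bL)^d . \]
By density, this holds for every continuous $f\geq0$. All the measures involved
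are probability measures, so it holds for every continuous $f$. Applying it to
$f$ and to $-f$ proves the theorem.
\end{proof}

\section{Equidistribution: the case of curves}

Let $X$ now be a smooth curve, with $L$ still very ample. In this case
Lemma~\ref{lem.height} holds without positivity. Together with
Lemma~\ref{lem.product}, this recovers the inequality of Autissier \cite{Aut}
on which \cite[Th.~4.2]{CL} is based. The reduction to the semipositive case is
the classical obstacle problem, which at a finite place is a Zariski
decomposition.

\begin{prop}\label{prop.curves}
If the adelic metric is integrable, then $D(\bL)\geq h_{\bL}(X)$.
\end{prop}

\begin{proof}
As $L$ is ample, the metric is algebraic and semipositive outside a finite set
of places. By continuity of both sides, we may assume that it is elementary at
each place $v$ of this set. For a test function $u$ on $X_v$, formula
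\eqref{eq.variation} becomes
\begin{equation}\label{eq.quadratic}
 h_{\bL(u)}(X)-h_{\bL}(X)=\frac{n_v}V\,Q(u),\qquad
 Q(u)=\int u\,c_1(\bL)+\frac12\int u\,c_1(\OO(u)).
\end{equation}
Given $\eps>0$, we shall find a test function $u\leq0$ such that $\bL(u)$ is
semipositive at $v$ and $Q(u)\geq-\eps$. This suffices. Indeed, making these
changes at the places in question, one after another, does not increase $D$,
and lowers the height of $X$ by an arbitrarily small amount at most. The
resulting metric satisfies Lemma~\ref{lem.height}.

We treat each connected component of $X_v$ separately. We may ignore complex
conjugation: $Q$ is concave, as recalled below, so at a real place we can
average $u$ with its conjugate at the end.

If $v$ is finite, choose a regular model on which the metric is defined, and
let $\mathscr V$ be the space of functions given by its vertical divisors with
real coefficients. If $v$ is infinite, let $\mathscr V$ be the Sobolev space
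$H^1(X_v)$. The quadratic part of $Q$ vanishes on constants and is negative
definite, and coercive, modulo constants. This is Zariski's lemma
\cite[Th.~9.1.23]{Liu} in the first case and Poincar\'e's inequality in the
second. Moreover, $Q(u+c)-Q(u)$ is the constant $c$ times the degree of $L$ on
the component, which is positive. Hence the concave continuous function $Q$
tends to $-\infty$ at infinity on the closed convex cone $\{u\leq0\}$ of the
Hilbert space $\mathscr V$. It therefore attains its maximum on this cone at
some $u$, and $Q(u)\geq Q(0)=0$. For every $g\geq0$ in $\mathscr V$, the
function $u-tg$ stays in the cone for $t>0$. Differentiating at $t=0$ gives
$\int g\,c_1(\bL(u))\geq0$, that is, $c_1(\bL(u))\geq0$. It remains to
approximate $u$ by test functions with the same two sign properties.

If $v$ is finite, the conditions $u\leq0$ and $c_1(\bL(u))\geq0$ define a
rational polyhedron in the space of vertical divisors. Its rational points are
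dense in it, and we are done.

If $v$ is infinite, choose a smooth $w\leq0$ such that $\omega=c_1(\bL(w))$ is
positive. Write $c_1(\bL)=\rho\,\omega$, and define the Laplacian by
$c_1(\OO(g))=(\Delta g)\,\omega$. Then $\rho+\Delta w=1$, and
$\rho+\Delta u\geq0$ as a distribution. The heat operator $e^{t\Delta}$
preserves positivity and commutes with $\Delta$. So $u_t=e^{t\Delta}u$ is
smooth and nonpositive, tends to $u$ in $H^1$ as $t\to0$, and satisfies
$\rho+\Delta u_t\geq\rho-e^{t\Delta}\rho$. Given $\eta\in(0,1)$, this lower
bound is at least $-\eta$ for small $t$. Then $u'=(1-\eta)u_t+\eta w$ is smooth
and nonpositive, and $\rho+\Delta u'\geq\eta^2>0$. Finally, $Q(u')\to Q(u)$ as
$\eta$ and $t$ tend to $0$.
\end{proof}

\begin{theo}\label{thm.curves}
Let $X$ be a smooth projective curve over $F$, and let $L$ be an ample line
bundle on $X$ with an integrable adelic metric. Let $(x_n)$ be a sequence of
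distinct points of $X(\bF)$ with
$h_{\bL}(x_n)\to h_{\bL}(X)=(\hc_1(\bL)^2|X)/(2\deg L)$. Then, for every place
$v$, the measures $\mu_{x_n}$ converge weakly on $X_v$ to $c_1(\bL)/\deg L$.
\end{theo}

\begin{proof}
The sequence is generic, and we may again assume that $L$ is very ample. Let
$f$ be a test function on $X_v$ and let $t$ be rational. Apply
Lemma~\ref{lem.product} and Proposition~\ref{prop.curves} to the integrable
bundle $\bL(tf)$. In view of \eqref{eq.variation}, they give
\[ \liminf_n\,t\,\mu_{x_n}(f)\geq\frac t{\deg L}\int f\,c_1(\bL)+O(t^2). \]
Letting $t$ tend to $0$ from either side shows that $\mu_{x_n}(f)$ tends to
$\int f\,c_1(\bL)/\deg L$. Since test functions are dense, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A.~Abbes and T.~Bouche, \emph{Th\'eor\`eme de Hilbert--Samuel
``arithm\'etique''}, Ann. Inst. Fourier \textbf{45} (1995), 375--401.

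\bibitem{Aut} P.~Autissier, \emph{Points entiers sur les surfaces
arithm\'etiques}, J. Reine Angew. Math. \textbf{531} (2001), 201--235.

\bibitem{BR} M.~Baker and R.~Rumely, \emph{Equidistribution of small points,
rational dynamics, and potential theory}, Ann. Inst. Fourier \textbf{56}
(2006), 625--688.

\bibitem{Ber} R.~Berman, \emph{Bergman kernels and local holomorphic Morse
inequalities}, Math. Z. \textbf{248} (2004), 325--344.

\bibitem{BB} R.~Berman and S.~Boucksom, \emph{Growth of balls of holomorphic
sections and energy at equilibrium}, Invent. Math. \textbf{181} (2010),
337--394.

\bibitem{BBW} R.~Berman, S.~Boucksom and D.~Witt Nystr\"om, \emph{Fekete points
and convergence towards equilibrium measures on complex manifolds}, Acta Math.
\textbf{207} (2011), 1--27.

\bibitem{BF} R.~Berman and G.~Freixas i Montplet, \emph{An arithmetic
Hilbert--Samuel theorem for singular hermitian line bundles and cusp forms},
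Compos. Math. \textbf{150} (2014), 1703--1728.

\bibitem{Bilu} Yu.~Bilu, \emph{Limit distribution of small points on algebraic
tori}, Duke Math. J. \textbf{89} (1997), 465--476.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{Formal and
rigid geometry IV. The reduced fibre theorem}, Invent. Math. \textbf{119}
(1995), 361--398.

\bibitem{BE} S.~Boucksom and D.~Eriksson, \emph{Spaces of norms, determinant of
cohomology and Fekete points in non-Archimedean geometry}, Adv. Math.
\textbf{378} (2021); arXiv:1805.01016.

\bibitem{BGM} S.~Boucksom, W.~Gubler and F.~Martin, \emph{Differentiability of
relative volumes over an arbitrary non-Archimedean field}, Int. Math. Res. Not.
(2022); arXiv:2004.03847.

\bibitem{BGJKM} J.~I. Burgos Gil, W.~Gubler, P.~Jell, K.~K\"unnemann and
F.~Martin, \emph{Differentiability of non-archimedean volumes and
non-archimedean Monge--Amp\`ere equations}, Algebr. Geom. \textbf{7} (2020),
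113--152.

\bibitem{CL} A.~Chambert-Loir, \emph{Mesures et \'equidistribution sur les
espaces de Berkovich}, J. Reine Angew. Math. \textbf{595} (2006), 215--235;
arXiv:math/0304023.

\bibitem{GS} H.~Gillet and C.~Soul\'e, \emph{An arithmetic Riemann--Roch
theorem}, Invent. Math. \textbf{110} (1992), 473--543.

\bibitem{Gub98} W.~Gubler, \emph{Local heights of subvarieties over
non-archimedean fields}, J. Reine Angew. Math. \textbf{498} (1998), 61--113.

\bibitem{Gub03} W.~Gubler, \emph{Local and canonical heights of subvarieties},
Ann. Scuola Norm. Sup. Pisa \textbf{2} (2003), 711--760.

\bibitem{LO} N.~Lev and J.~Ortega-Cerd\`a, \emph{Equidistribution estimates for
Fekete points on complex manifolds}, J. Eur. Math. Soc. \textbf{18} (2016),
425--464.

\bibitem{Liu} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford
University Press, 2002.

\bibitem{Loo} N.~R. Looper, \emph{Arakelov--Green's functions for dynamical
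systems on projective varieties}, arXiv:2404.06981.

\bibitem{Ni} D.~Ni, \emph{On the arithmetic Hilbert--Samuel theorem: a proof by
deformation}, arXiv:2207.05165.

\bibitem{RLV} R.~Rumely, C.~F. Lau and R.~Varley, \emph{Existence of the
sectional capacity}, Mem. Amer. Math. Soc. \textbf{145} (2000).

\bibitem{SUZ} L.~Szpiro, E.~Ullmo and S.-W. Zhang, \emph{\'Equir\'epartition
des petits points}, Invent. Math. \textbf{127} (1997), 337--347.

\bibitem{Yuan} X.~Yuan, \emph{Big line bundles over arithmetic varieties},
Invent. Math. \textbf{173} (2008), 603--649.

\bibitem{Z95a} S.-W. Zhang, \emph{Positive line bundles on arithmetic
varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\bibitem{Z95b} S.-W. Zhang, \emph{Small points and adelic metrics},
J. Algebraic Geom. \textbf{4} (1995), 281--300.

\end{thebibliography}
\end{document}
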